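\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\BAR}{{\rm Bar}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\id}{{\rm id}}
\newcommand{\repdim}{{\rm rep.dim}\,}
\newcommand{\derdim}{{\rm der.dim}\,}
\newcommand{\gldim}{{\rm gl.dim}\,}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

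\begin{document}

\centerline{\bf Some Complexes of Modules for Schur Algebras,}
\centerline{\bf Derived Dimension and Representation Dimension}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Let $S(n,r)$, $n\geq 2$, be a Schur algebra in characteristic $p>0$. We prove that, for fixed $n$, its representation dimension is at least $(\lfloor n^2/4\rfloor-o(1))\log_p r$. The bound comes from the Rouquier dimension of the derived category. We show that this dimension has order of magnitude $n^2\log(1+r/n^2)$ for all $n\geq2$ and $r\geq p^4$, with implied constants depending only on $p$.

\section{Introduction}

Miemietz and Oppermann, \cite{MO}, studied the growth with $r$ of the representation dimension of the Schur algebra $S(n,r)$ in characteristic $p\geq 2n-1$. Donkin and Geranios, \cite{DG}, pointed out a gap in their argument and obtained a lower bound in every positive characteristic. For fixed $n$ the bound of \cite[Corollary 4.4]{DG} is $\log_P r+O(1)$, where $P$ is the least power of $p$ exceeding $n$. We know of no later improvement. At the other extreme, for $n\geq r$, a bound of order $r/p$ comes from the symmetric group, see \cite{Op1}, \cite{BE}. Here we prove that
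$$\repdim S(n,r)\geq \Big\lfloor \frac{n^2}{4}\Big\rfloor \log_p\Big(\frac{r}{n^2\log_p r}\Big)-n^2$$
for all $p$, all $n\geq 2$ and all $r\geq p$. Thus the coefficient of $\log_p r$, which in \cite{DG} is at most $1$ and tends to $0$ as $n$ grows, is replaced by $\lfloor n^2/4\rfloor$. This is strictly larger unless $n=2$ and $p$ is odd. In that case the coefficients agree and \cite{DG} has the better error term.

Like the earlier bounds, ours passes through the derived category, and we determine how far this route can lead. Write $\derdim A$ for the Rouquier dimension of the bounded derived category of $A$. We prove that
$$c_p\,n^2\log(1+r/n^2)\leq \derdim S(n,r)\leq C_p\,n^2\log(1+r/n^2)$$
for all $n\geq 2$ and $r\geq p^4$, where $c_p,C_p>0$ depend only on $p$. The lower bound holds also for the representation dimension. We do not prove the corresponding upper bound for the representation dimension itself, and we do not treat the quantum case.

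The method of \cite{MO} and \cite{DG} is to find a projective or injective module whose endomorphism algebra is a truncated polynomial algebra. We work instead with tensor powers of complexes built from the universal classes of Friedlander and Suslin, \cite{FS}, and restrict them to an abelian infinitesimal subgroup. The use of Koszul objects and the ghost lemma is adapted from Bergh, Iyengar, Krause and Oppermann, \cite{BIKO}. The idea of choosing a member of a family in general position with respect to a given generator is due to Rouquier, \cite{Ro}, and Oppermann, \cite{Op2}. For the upper bound we resolve the diagonal bimodule, as is done for varieties in \cite{Ro}. Our resolution combines the carry patterns of Doty, \cite{Doty}, with Totaro's bound for the global dimension, \cite{To}.

Section 2 fixes notation and records the results that we quote. Section 3 gives a criterion for a tensor power of a cone to be slow to generate. In Section 4 we construct complexes satisfying this criterion and deduce the lower bound, Theorem 4.3 and Corollary 4.4. The upper bound and the order of magnitude are Theorem 5.3 and Corollary 5.4. In the last section we show that for $n=p=2$ the derived dimension is asymptotic to $\log_2r$.

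\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $n\geq 2$. Modules for finite dimensional algebras and for group schemes are finite dimensional, and $D^b(-)$ denotes their bounded derived category.

Let $M$ be an object of a triangulated category. The class $\gen M_1$ consists of the direct summands of finite direct sums of shifts of $M$. The class $\gen M_d$ consists of the direct summands of extensions of an object of $\gen M_1$ by an object of $\gen M_{d-1}$. An exact functor $\Psi$ takes $\gen M_d$ into $\gen{\Psi M}_d$. For a finite dimensional algebra $A$, the number $\derdim A$ is the least $d$ such that $D^b(A)=\gen M_{d+1}$ for some $M$. The representation dimension $\repdim A$ is the least global dimension of the endomorphism algebra of a generator-cogenerator. We have, see \cite{Ro}, \cite{KK},
\begin{equation}\label{rep}
\repdim A\geq\derdim A.
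\end{equation}
We shall use the ghost lemma, \cite[Lemma 4.11]{Ro}: if $h_d\to h_{d-1}\to\cdots\to h_0$ are natural transformations of cohomological functors, each zero on all shifts of $M$, then their composite is zero on $\gen M_d$.

Let $G=\GL_n(k)$, let $E$ be the natural module and let $D$ be the determinant module. The twist of a module $X$ by the Frobenius morphism $F$ is written $X^F$, and $G_m$ is the kernel of $F^m$. We identify $S(n,r)$-modules with polynomial $G$-modules of degree $r$. By Donkin's theorem, \cite{Do}, Ext groups between such modules are the same over $S(n,r)$ and over $G$. So $D^b(S(n,r))$ is the full subcategory of $D^b(G)$ whose objects have polynomial cohomology of degree $r$. The algebra $S(n,r)$ has finite global dimension, and by \cite{To} we have
\begin{equation}\label{tot}
\gldim S(n,r)\leq 2r.
\end{equation}

Fix $m\geq 1$ and put $N=E^{F^m}$ and $q_s=p^{s-1}$. The universal classes of Friedlander and Suslin, suitably twisted, are elements
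$$\epsilon_s\in\Ext_G^{2q_s}(N,N),\qquad 1\leq s\leq m.$$
A closed subgroup scheme $H$ of $G_m$ acts trivially on $N$, so the restriction of $\epsilon_s$ to $H$ is an $n\times n$ matrix with entries in $H^{2q_s}(H,k)$. By \cite[Theorem 1.5]{FS}, for every $H$-module $X$, and hence for every $X\in D^b(H)$, the cohomology $H^*(H,X)$ is a finitely generated module over the algebra generated by the entries of these $m$ matrices.

\section{Some tensor powers of cones}

In this section $H$ is a finite group scheme over $k$. For $X,Y\in D^b(H)$ we put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$ and $H^*(X)=\Hom^*(k,X)$. The even degree part of $H^*(k)$ acts centrally on these spaces, through the tensor product.

Let $R=k[t,z_1,\ldots,z_c]$ be a polynomial subalgebra of $H^*(k)$, with homogeneous generators of positive even degree, over which every $H^*(X)$ is finitely generated. We set
$$\m=(t-1,z_1,\ldots,z_c),\qquad \fa=(z_1^2,\ldots,z_c^2),\qquad \bar R=(R/\fa)[t^{-1}].$$
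Graded modules are localised at $\m$ as ordinary modules, forgetting the grading.

To a graded free $R$-module $P$ with a finite basis in even degrees $i_1,i_2,\ldots$ we attach the object $\underline P=\bigoplus_jk[-i_j]$ of $D^b(H)$. A degree preserving homomorphism $\phi:P\to P'$ of such modules is a matrix over $R$, and so gives a morphism $\underline P\to\underline P'$. We write $C(\phi)$ for its cone.

\begin{proposition}\label{crit}
Let $M\in D^b(H)$, let $d\geq1$ and let $Q$ be the cokernel of $\phi:P\to P'$. Suppose that:

{\rm (a)} $H^*(M)_\m$ is a free $R_\m$-module;

{\rm (b)} every prime ideal of $R$ lying between ${\rm ann}\,Q$ and $\m$ has height at least $d$;

{\rm (c)} there is a degree preserving $R$-homomorphism $\theta:Q\to\bar R$ taking the image of some element $v\in P'$ of degree $0$ to $1$.

\noindent Then $C(\phi)^{\otimes d}\notin\gen M_d$.
\end{proposition}

\begin{proof}
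Put $C=C(\phi)$ and let $\iota:k\to\underline P'\to C$ be the morphism given by $v$. We first show that $\iota^{\otimes d}$ is non-zero in $H^*(C^{\otimes d})_\m$.

For homogeneous $z\in R$ let $L(z)$ be the cone of $z:k[-\deg z]\to k$. For any $X$ the module $\Hom^*(X,L(z))$ is an extension of two modules killed by $z$. Hence $z^2$ kills $\id_{L(z)}$, and so $\fa$ kills the identity of
$$Y=L(z_1)\otimes\cdots\otimes L(z_c).$$
Moreover $H^*(X)/zH^*(X)$ embeds in $H^*(X\otimes L(z))$. Since $H^*(k)_\m\neq0$ and all $z_i\in\m$, Nakayama's lemma gives $H^*(Y)_\m\neq0$.

For large $l$ the map $t^l\theta$ takes values in $R/\fa\subset\bar R$. It therefore lifts to a homogeneous map $\theta':P'\to R$ with $\theta'\phi(P)\subseteq\fa$ and $\theta'(v)\equiv t^l$ modulo $\fa$. As $\fa$ kills $\id_Y$, the morphism $\theta'\otimes Y$ vanishes on composition with $\phi\otimes Y$. So it extends to a morphism $\rho$ from $C\otimes Y$ to a shift of $Y$, and $\rho\circ(\iota\otimes Y)=t^l\,\id_Y$. Applying $\rho$ to one tensor factor after another, we find that $t^{ld}\,\id_Y$ factors through $\iota^{\otimes d}\otimes Y$.

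The annihilator of $\iota^{\otimes d}$ is a homogeneous ideal. If it were not contained in $\m$, it would contain a homogeneous element $g\notin\m$. Then $gt^{ld}\notin\m$ would kill $\id_Y$, contrary to $H^*(Y)_\m\neq0$. This proves our first assertion.

By (c) we have ${\rm ann}\,Q\subseteq\m$. By (b) and homogeneous prime avoidance, ${\rm ann}\,Q$ contains homogeneous elements $f_1,\ldots,f_d$ forming a regular sequence in $R_\m$. Since $f_jv\in\phi(P)$ we have $f_j\iota=0$, so $\iota$ factors through $k\to L(f_j)$. Put $K_j=L(f_1)\otimes\cdots\otimes L(f_j)$. Then $\iota^{\otimes d}$ factors through the composite $k=K_0\to K_1\to\cdots\to K_d$.

Let $h_j=\Hom^*(K_j,-)_\m$. The object $K_j$ is the cone of $f_j$ acting on $K_{j-1}$. Using (a) and the long exact sequence, we see by induction that $f_j$ is injective on $h_{j-1}(M)$, that $h_j(M)\to h_{j-1}(M)$ is zero, and that
$$h_j(M)\cong H^*(M)_\m/(f_1,\ldots,f_j)H^*(M)_\m.$$
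By the ghost lemma $h_d\to h_0$ is zero on $\gen M_d$. But the image of $h_d(C^{\otimes d})\to h_0(C^{\otimes d})$ contains the non-zero element $\iota^{\otimes d}$.
\end{proof}

\section{Some complexes of polynomial modules}

We put $a=\lfloor n/2\rfloor$ and $b=n-a$, so that $ab=\lfloor n^2/4\rfloor$, and we fix $m\geq3$. Write $E=E_1\oplus E_2$, where $E_1$ is spanned by the first $a$ standard basis vectors and $E_2$ by the others. There is a corresponding vector space decomposition $N=N_1\oplus N_2$. Let $U$ be the abelian subgroup $1+\Hom(E_2,E_1)$ of $G$ and let $H=U\cap G_m$ be its $m$th Frobenius kernel.

The distribution algebra $\Dist(U)$ is the divided power algebra on the $ab$ root vectors $u$ of $U$. Its subalgebra $\Dist(H)$ is the truncated polynomial algebra on the $abm$ elements $u^{(p^i)}$, $0\leq i<m$, each of which has $p$th power zero. In particular the even degree part of $H^*(H,k)$ has Krull dimension $abm$.

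Consider the one dimensional torus acting with weight $1$ on $E_1$ and weight $0$ on $E_2$. It fixes the restriction of $\epsilon_s$ to $H$, and its weights on $H^i(H,k)$, for $i>0$, are negative. So only the block of this restriction in $\Hom(N_2,N_1)$ can be non-zero. We call this $a\times b$ matrix $B_s$. Let $R$ be the algebra generated by the entries of $B_1,\ldots,B_m$. Since $H^*(H,k)$ is finite over $R$, these $abm$ entries are algebraically independent. Thus $R$ is the coordinate algebra of the space $\cX$ of $m$-tuples of $a\times b$ matrices, and we also write $B=(B_s)$ for a variable point of $\cX$.

We shall cut out small subvarieties of $\cX$ by linear equations. As the $B_s$ have different degrees, two auxiliary variables $\lambda,\mu$ are needed. Put
$$(\alpha_1,\beta_1)=(\mu^{q_2-q_1},\lambda^{q_2-q_1}),\qquad(\alpha_s,\beta_s)=(\lambda^{q_s-q_2},\mu^{q_s-q_2})\quad(s\geq2).$$
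For $B,T\in\cX$ and $(\lambda:\mu)\in{\mathbb P}^1$ we consider the system
\begin{equation}\label{sys}
\beta_sY_1B_s=\alpha_sT_sY_2,\qquad 1\leq s\leq m,
\end{equation}
in which the unknowns are an $a\times a$ matrix $Y_1$ and a $b\times b$ matrix $Y_2$. Let $\Sigma(T)$ be the set of $B\in\cX$ for which (\ref{sys}) has a non-zero solution for some $(\lambda:\mu)$. The next proof is a variant of the usual argument for stable representations of a quiver, \cite{King}.

\begin{lemma}\label{locus}
For all $T$ in a non-empty open subset of $\cX$, the intersection of $\Sigma(T)$ with some open neighbourhood of $T$ has dimension at most $a^2+b^2$.
\end{lemma}

\begin{proof}
Call a non-zero solution of (\ref{sys}) degenerate if $\lambda\mu\det Y_1\det Y_2=0$. The pairs $(B,T)$ admitting a degenerate solution form a closed set $Z$, because $(\lambda:\mu)$ and $(Y_1:Y_2)$ range over projective spaces. A non-degenerate solution gives $B_s=(\lambda/\mu)^{q_s-q_2}Y_1^{-1}T_sY_2$ for all $s$. For fixed $T$ such tuples $B$ form a set of dimension at most $a^2+b^2$, since $Y_1$ and $Y_2$ may be multiplied by a common scalar. Hence every $T$ with $(T,T)\notin Z$ has the required property. This condition is open, so it is enough to find one such $T$.

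If $a=b$, take for $T_1$ the identity, for $T_2$ the matrix of an $a$-cycle, and for $T_3$ an invertible diagonal matrix with distinct diagonal entries. If $b=a+1$, take $T_1=T_3=(I\ 0)$ and $T_2=(0\ I)$. The remaining $T_s$ are arbitrary. In both cases $T_1$ and $T_3$ are surjective, and the kernel of each meets $\ker T_2$ in $0$. Also, for every proper non-zero subspace $V$ of $k^b$,
\begin{equation}\label{stable}
\dim\sum_sT_sV\geq\dim V+1-(b-a).
\end{equation}
For $a=b$ this holds because $T_2,T_3$ have no common invariant proper non-zero subspace. For $b=a+1$, if (\ref{stable}) failed then $V$ would meet the kernel of $T_2-xT_1$ for every $x\in k$. It would then contain all the vectors $(1,x,\ldots,x^a)$, and these span $k^b$.

Now let $(Y_1,Y_2)$ be a solution with $B=T$. If $\lambda=0$ then the third equation gives $Y_1=0$, and the first two give $Y_2=0$. If $\mu=0$ then the first equation gives $Y_1=0$, and the next two give $Y_2=0$.

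Suppose that $\lambda\mu\neq0$. Each $T_s$ maps $\ker Y_2$ into $\ker Y_1$ and ${\rm im}\,Y_2$ into ${\rm im}\,Y_1$. If $Y_2$ were neither zero nor invertible, applying (\ref{stable}) to its kernel and its image would give $a\geq b+2-2(b-a)$, that is, $b\geq a+2$. So $Y_2$ is zero or invertible. As $T_1$ is surjective, the first equation shows that $Y_1$ is accordingly zero or invertible. Hence there is no degenerate solution.
\end{proof}

\begin{proposition}\label{complex}
Let $1\leq d\leq abm-a^2-b^2$. For each $M\in D^b(H)$ there exists $C\in D^b(S(n,p^m))$ such that the restriction of $C^{\otimes d}$ to $H$ is not in $\gen M_d$.
\end{proposition}

\begin{proof}
By generic freeness we may choose $T$ as in Lemma \ref{locus} so that $(T_1)_{11}\neq0$ and $H^*(M)$ is free at the maximal ideal $\m$ of $T$. Put $t=(B_1)_{11}/(T_1)_{11}$, an element of degree $2$. Let $z_1,\ldots,z_c$ be the elements $(B_s)_{ij}-(T_s)_{ij}t^{q_s}$ with $(s,i,j)\neq(1,1,1)$. We are now in the setting of Section 3, and condition (a) holds.

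The degree zero part $O$ of $\bar R$ is a finite dimensional local algebra. The matrix $\tilde T_s=t^{-q_s}B_s$ has entries in $O$ and reduces to $T_s$ modulo the radical. Let $A=O[\lambda,\mu]$, and let $A_j$ be the space of forms of order $j$ in $\lambda,\mu$. Besides the grading by order, we grade $A$ by giving $\lambda$ degree $2$ and giving $\mu$ and $O$ degree $0$.

Let $\cQ$ be the $R\otimes_kA$-module generated by the entries of two matrices of symbols $Y_1$, $Y_2$, of sizes $a\times a$ and $b\times b$, subject to the relations
\begin{equation}\label{rel}
\beta_sY_1B_s-\alpha_s\tilde T_sY_2=0,\qquad1\leq s\leq m.
\end{equation}
We give the generators order $0$, and give $Y_1$ degree $0$ and $Y_2$ degree $2q_2$. The relations are then homogeneous for both gradings. Let $Q$ be the part of $\cQ$ of order $J$, where $J$ is large. It is a finitely generated graded $R$-module.

With its grading by order, $\cQ$ defines a coherent sheaf on $\cX\times{\mathbb P}^1_O$. The fibre at a closed point $(B,(\lambda:\mu))$ is dual to the solution space of (\ref{sys}). For large $J$ the module $Q$ is the module of global sections of the $J$th twist of this sheaf. So the support of $Q$ lies in $\Sigma(T)$, and Lemma \ref{locus} gives condition (b).

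Map $R\otimes_kA$ to $\bar R$ by the natural maps on $R$ and $O$ and by $\lambda\mapsto t$, $\mu\mapsto1$. The substitution $Y_1\mapsto I$, $Y_2\mapsto t^{q_2}I$ satisfies (\ref{rel}). It therefore induces a degree preserving map $\theta:Q\to\bar R$, which sends $\mu^J(Y_1)_{11}$ to $1$. This gives condition (c).

It remains to obtain a presentation of $Q$ from a morphism of polynomial complexes. Consider the spaces of row vectors
$$W_1=(A_J)^a,\qquad W_2=(A_J)^b,\qquad W=\bigoplus_{s=1}^m(A_{J-|q_s-q_2|})^a.$$
We raise degrees in $W_2$ by $2q_2$, and in the $s$th summand of $W$ by the degree of the $s$th relation. Let $w_s:W\to W_1$ be multiplication by $\beta_s$ on the $s$th summand and zero on the others. Let $w:W\to W_2$ be given on the $s$th summand by $x\mapsto\alpha_sx\tilde T_s$. Then $w_s$ lowers degrees by $2q_s$ and $w$ preserves degrees. Identify each row of $Y_1$ with the standard basis of a copy of $N_1$, and each row of $Y_2$ with that of a copy of $N_2$. Then (\ref{rel}) says that $Q$ is the cokernel of
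$$\phi=\Big(\sum_sB_s\otimes w_s,\,-1\otimes w\Big):R\otimes N_2\otimes W\to R\otimes(N_1\otimes W_1\oplus N_2\otimes W_2).$$

Regard $W,W_1,W_2$ as complexes of vector spaces with zero differential. Let $C\in D^b(S(n,p^m))$ be the cone of
$$\Big(\sum_s\epsilon_s\otimes w_s,\,-1\otimes w\Big):N\otimes W\to N\otimes W_1\oplus N\otimes W_2.$$
Over $H$ this morphism is the direct sum of the morphism given by $\phi$ and a morphism $N_1\otimes W\to N_2\otimes W_1\oplus N_1\otimes W_2$. Hence $C(\phi)^{\otimes d}$ is a direct summand of the restriction of $C^{\otimes d}$, and Proposition \ref{crit} applies.
\end{proof}

Note that the size of $W$ has no effect on the polynomial degree of $C^{\otimes d}$, which is $dp^m$. We can now treat an arbitrary degree $r$.

\begin{theorem}\label{lower}
For all $n\geq2$, $r\geq0$ and $m\geq3$ we have
$$\repdim S(n,r)\geq\derdim S(n,r)\geq\min\Big\{\Big\lfloor\frac r{p^{m+1}}\Big\rfloor,\ \Big\lfloor\frac{n^2}4\Big\rfloor(m+2)-n^2\Big\}.$$
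\end{theorem}

\begin{proof}
The first inequality is (\ref{rep}). Let $d$ be the minimum, which we may assume to be positive. Its second term equals $abm-a^2-b^2$. Write $r-dp^{m+1}=ne+f$ with $e\geq0$ and $0\leq f<n$, and put $V=\bigwedge^fE\otimes D^{\otimes e}$.

There is an algebra homomorphism $\Dist(H)\to\Dist(U)$ taking each $u^{(p^i)}$ to $u^{(p^{i+1})}$. Restriction along it gives an exact functor $\Psi:D^b(S(n,r))\to D^b(H)$. Let $X$ be a $G$-module. The element $u^{(j)}$ kills $V$ for $j\geq2$. It acts on $X^F$ as $u^{(j/p)}$ acts on $X$ if $p$ divides $j$, and as zero otherwise. So $u^{(p^{i+1})}$ acts on $V\otimes X^F$ as $1\otimes u^{(p^i)}$. Hence, for a complex $X$ of degree $dp^m$, the object $\Psi(V\otimes X^F)$ is a direct sum of $\dim V$ copies of $X|_H$.

Given $M\in D^b(S(n,r))$, apply Proposition \ref{complex} to $\Psi M$. We obtain an object $V\otimes(C^{\otimes d})^F$ of $D^b(S(n,r))$ whose image under $\Psi$ is not in $\gen{\Psi M}_d$. So $D^b(S(n,r))\neq\gen M_d$ for every $M$, as required.
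\end{proof}

\begin{corollary}\label{explicit}
For all $n\geq2$ and $r\geq p$ we have
$$\repdim S(n,r)\geq\derdim S(n,r)\geq\Big\lfloor\frac{n^2}4\Big\rfloor\log_p\Big(\frac r{n^2\log_pr}\Big)-n^2.$$
\end{corollary}

\begin{proof}
Let $y=\log_p(r/(n^2\log_pr))$. If $y<4$ the right hand side is negative. Otherwise take $m=\lfloor y\rfloor-1$. Then $r/p^{m+1}\geq n^2\log_pr\geq n^2m$, so the minimum in Theorem \ref{lower} is its second term, and $m+2>y$.
\end{proof}

\section{A resolution of the diagonal}

Let $\cP_d$ be the category of strict polynomial functors $Z(V,W)$ of two covariant variables which are homogeneous of degree $d$ in each, see \cite{FS}. It is equivalent to the category of $S(d,d)\otimes S(d,d)$-modules, so by (\ref{tot}) it has global dimension at most $4d$. Its projective objects are the summands of finite sums of functors $\Gamma^\alpha V\otimes\Gamma^\beta W$, where $\Gamma^\alpha$ and $\Gamma^\beta$ are tensor products of divided powers. Hence a tensor product of projectives is projective. The Frobenius twist $Z^F(V,W)=Z(V^F,W^F)$ is an exact functor $\cP_d\to\cP_{pd}$ which respects tensor products.

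We call a functor {\it separated} if it is a finite direct sum of functors of the form $Z_1(V)\otimes Z_2(W)$. Projectives are separated, and so are tensor products and twists of separated functors.

By a graded complex we mean a sequence $(Z_d)_{d\geq0}$, where $Z_d$ is a complex in $\cP_d$ concentrated in non-negative homological degrees. We call $Z_d$ the part of degree $d$. By a dg algebra we mean an associative algebra $\cA$ in graded complexes with $\cA_0=k$. Its part of positive degree is written $\cA_+$. The following construction is standard.

\begin{lemma}\label{free}
For every dg algebra $\cA$ there is a surjective quasi-isomorphism of dg algebras $\tilde\cA\to\cA$ such that all terms of $\tilde\cA$ are projective, and every dg algebra map from $\tilde\cA$ lifts along any surjective quasi-isomorphism of dg algebras.
\end{lemma}

\begin{proof}
We construct $\tilde\cA$ as a tensor algebra on projective generators. Suppose that the generators of degree less than $d$ have been chosen. They generate a dg algebra $\cA'$, with a map to $\cA$ which is a surjective quasi-isomorphism in degrees less than $d$. Factor the map of complexes $\cA'_d\to\cA_d$ as an inclusion $\cA'_d\to\tilde\cA_d$ with termwise projective cokernel, followed by a surjective quasi-isomorphism. Take termwise complements to $\cA'_d$ as the generators of degree $d$.

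Lifts are constructed by the same induction. A lift on $\cA'_d$ extends to $\tilde\cA_d$, since inclusions with termwise projective cokernel have the lifting property with respect to surjective quasi-isomorphisms of complexes.
\end{proof}

For a right dg $\cA$-module $X$ and a left dg $\cA$-module $Z$ we have the bar complex
$$\BAR(X,\cA,Z)=\bigoplus_{j\geq0}X\otimes(\cA_+[1])^{\otimes j}\otimes Z.$$
In each degree the sum is finite. So, by the K\"unneth formula, compatible quasi-isomorphisms in the three variables induce a quasi-isomorphism of bar complexes.

We define
$$s(n,r)=\max\Big\{\sum_i\nu_i\ :\ r=\sum_{i\geq0}\nu_ip^i,\ \ \nu_i\in{\mathbb Z},\ \ 0\leq\nu_i<pn^2\Big\}.$$

\begin{proposition}\label{diag}
The $S(n,r)\otimes S(n,r)$-module $\Sym^r(E\otimes E)$ has a resolution of length at most $4s(n,r)$ whose terms are finite direct sums of outer tensor products of $S(n,r)$-modules.
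\end{proposition}

\begin{proof}
Let $\cS=\Sym(V\otimes W)$, a dg algebra with zero differential. The $p$th power map $f:\cS^F\to\cS$ makes $\cS$ a free $\cS^F$-module on evaluation at any $V,W$. Let $\bar\cS=\cS\otimes_{\cS^F}k$ be the truncated symmetric algebra. We note that
\begin{equation}\label{trunc}
\bar\cS_\nu(E,E)=0\quad\hbox{for }\nu>n^2(p-1).
\end{equation}

Apply Lemma \ref{free} twice, to obtain $\pi:\tilde\cS\to\cS$ and then $\rho:\cA\to\tilde\cS^F$. The map $f\pi^F\rho:\cA\to\cS$ lifts along $\pi$ to a map $\sigma:\cA\to\tilde\cS$. We make $\tilde\cS$ a right $\cA$-module through $\sigma$ and put
$$K=\BAR(\tilde\cS,\cA,k).$$
This has projective terms, and it is quasi-isomorphic to $\BAR(\cS,\cS^F,k)$ and hence to $\bar\cS$. So $K_\nu$ is a projective resolution of $\bar\cS_\nu$. It is therefore homotopy equivalent to a complex of projectives in homological degrees $0,\ldots,4\nu$.

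We next define left dg $\tilde\cS$-modules $Z^j$, together with $\tilde\cS$-linear quasi-isomorphisms $Z^j\to\cS$. Take $Z^0=\tilde\cS$ and
$$Z^{j+1}=\BAR(\tilde\cS,\cA,(Z^j)^F),$$
where $\cA$ acts on $(Z^j)^F$ through $\rho$. The required quasi-isomorphism is the composite $Z^{j+1}\to\BAR(\cS,\cS^F,\cS^F)\to\cS$.

Choose $h$ with $p^h>r$ and let $Z$ be the degree $r$ part of $Z^h$. It is a resolution of $\Sym^r(V\otimes W)$. If we forget the differential, $Z^h$ is $K\otimes K^F\otimes\cdots\otimes K^{F^{h-1}}\otimes\tilde\cS^{F^h}$, and the last factor contributes only its degree zero part to $Z$. Thus $Z$ is the direct sum of the objects
$$K(\nu)=K_{\nu_0}\otimes K_{\nu_1}^F\otimes\cdots\otimes K_{\nu_{h-1}}^{F^{h-1}},\qquad\sum_i\nu_ip^i=r.$$
In particular its terms are separated. The differential of $Z$ is the sum of the differentials of the complexes $K(\nu)$ and of further terms, in which the last bar factor of $K^{F^i}$ acts on the first factor of $K^{F^{i+1}}$. Each component of such a term replaces $(\nu_i,\nu_{i+1})$ by $(\nu_i-pj,\nu_{i+1}+j)$ for some $j>0$.

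Define the carries of $\nu$ by $c_i=\lfloor p^{-i}\sum_{j<i}\nu_jp^j\rfloor$. Then $c_0=c_h=0$ and
\begin{equation}\label{carry}
\nu_i=r_i+pc_{i+1}-c_i,
\end{equation}
where the $r_i$ are the base $p$ digits of $r$. Each of the further terms of the differential lowers one carry and fixes the others. So the $K(\nu)$ with all carries less than $n^2$ make up a subcomplex $Z'$. Filtering by the sum of the carries, we obtain finite termwise split filtrations of $Z'$ and $Z/Z'$ whose sections are direct sums of complexes $K(\nu)$.

Suppose that $K(\nu)$ occurs in $Z/Z'$, and take $i$ minimal with $c_{i+1}\geq n^2$. By (\ref{carry}) we have $\nu_i>n^2(p-1)$. So $K(\nu)$ becomes acyclic on evaluation at $(E,E)$, by (\ref{trunc}). Hence $Z'(E,E)$ is a resolution of $\Sym^r(E\otimes E)$.

If $K(\nu)$ occurs in $Z'$, then (\ref{carry}) gives $\nu_i<pn^2$ for all $i$, so that $\sum_i\nu_i\leq s(n,r)$. Hence $K(\nu)$ is homotopy equivalent to a complex of separated functors in homological degrees $0,\ldots,4s(n,r)$. This property passes to termwise split extensions. Indeed, such an extension of $X''$ by $X'$ is the cone of a chain map $X''[-1]\to X'$, and $X'$, $X''$ may be replaced by homotopy equivalent complexes. So $Z'$ has the same property, and evaluation at $(E,E)$ completes the proof.
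\end{proof}

\begin{theorem}\label{upper}
For all $n$ and $r$ we have $\derdim S(n,r)\leq4s(n,r)$.
\end{theorem}

\begin{proof}
Put $S=S(n,r)$ and $s=s(n,r)$. Use transposition to turn one of the two actions on $\Sym^r(E\otimes E)$ into a right action. The result is the bimodule of polynomial functions of degree $r$ on $n\times n$ matrices, whose dual is $S$. By Proposition \ref{diag}, the bimodule $S$ is therefore quasi-isomorphic to a complex with at most $4s+1$ non-zero terms, each a finite direct sum of bimodules $Y\otimes_kY'$. Here $Y$ is a left module and $Y'$ is a right module.

Let $M$ be the direct sum of the left modules $Y$ which occur, and let $X\in D^b(S)$. Since $S$ has finite global dimension, $(Y\otimes_kY')\otimes^{\bf L}_SX$ is a finite direct sum of shifts of $Y$. Hence $X\cong S\otimes_S^{\bf L}X$ belongs to $\gen M_{4s+1}$.
\end{proof}

We now compare the two bounds.

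\begin{corollary}\label{order}
There are constants $c_p,C_p>0$, depending only on $p$, such that for all $n\geq2$ and $r\geq p^4$ we have
$$c_p\,n^2\log(1+r/n^2)\leq\derdim S(n,r)\leq C_p\,n^2\log(1+r/n^2).$$
The lower bound holds also for $\repdim S(n,r)$. For $r\geq p^6n^2$ we have, explicitly,
$$\frac{n^2}{81}\log_p(r/n^2)\leq\derdim S(n,r)\leq4pn^2\big(\log_p(r/n^2)+2\big).$$
\end{corollary}

\begin{proof}
Put $y=\log_p(r/n^2)$. For $m\geq3$ the second term of the minimum in Theorem \ref{lower} satisfies
$$ab(m-2)-(b-a)^2\geq(m-2)\big(ab-(b-a)^2\big)\geq(m-2)n^2/9.$$
Also we have $s(n,r)\leq\sum_{i\geq0}\min\{pn^2,r/p^i\}$.

Suppose that $y\geq6$ and take $m=\lfloor y/2\rfloor$. Then $r/p^{m+1}\geq n^2p^{m-1}\geq n^2m$ and $m-2\geq m/3\geq y/9$. This gives the explicit lower bound. Fewer than $y$ indices $i$ satisfy $r/p^i>pn^2$, and the remaining indices contribute at most $2pn^2$ to the sum above. So Theorem \ref{upper} gives the explicit upper bound. In this range $y$ and $\log(1+r/n^2)$ agree up to factors depending only on $p$.

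Suppose that $y<6$. Theorem \ref{lower} with $m=3$ gives the lower bound $\min\{r/(2p^4),n^2/9\}\geq r/(9p^6)$, and Theorem \ref{upper} gives the upper bound $4r$. In this range $r$ and $n^2\log(1+r/n^2)$ agree up to factors depending only on $p$.
\end{proof}

\section{Some remarks on sharpness}

For $n=2$, restriction to a Borel subgroup gives a better constant than Theorem \ref{upper}.

\begin{proposition}
We have $\derdim S(2,r)\leq(p-1)\lceil\log_p(r+1)\rceil$. In particular, for $p=2$,
$$\derdim S(2,r)=\log_2r+O(\log\log r).$$
\end{proposition}

\begin{proof}
Put $h=\lceil\log_p(r+1)\rceil$, and let $B^+$ be the group of upper triangular matrices, with unipotent radical $U$. Let $X$ be a bounded complex of $S(2,r)$-modules. As $u^{(j)}$ kills $X$ for $j>r$, the algebra $\Dist(U)$ acts through a quotient of $k[x_1,\ldots,x_h]/(x_1^p,\ldots,x_h^p)$. The powers of the augmentation ideal therefore filter $X|_{B^+}$ by subcomplexes, with at most $(p-1)h+1$ non-zero sections. Since $U$ acts trivially on each section, the section is a sum of shifts of one dimensional modules $k_\xi$, where $\xi$ is a polynomial weight of degree $r$.

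By Kempf's vanishing theorem $X\cong R\,\ind_{B^+}^G(X|_{B^+})$. By the description of line bundle cohomology on ${\mathbb P}^1$, the object $M=\bigoplus_\xi R\,\ind_{B^+}^Gk_\xi$ has polynomial cohomology of degree $r$; see \cite[II, Chapters 4 and 5]{Jan} for both facts. So $M\in D^b(S(2,r))$ and $X\in\gen M_{(p-1)h+1}$. The last assertion now follows from Corollary \ref{explicit}.
\end{proof}

\begin{remark}\rm
Thus, for the derived dimension, the coefficient $\lfloor n^2/4\rfloor$ in Corollary \ref{explicit} is best possible when $n=p=2$. In general, Corollary \ref{order} shows that an argument which bounds $\repdim S(n,r)$ by way of the dimension of $D^b(S(n,r))$, or of a Verdier quotient of it, can improve on our result by at most a factor depending on $p$. It remains open whether $\repdim S(n,r)$ itself is $O(\log r)$ for fixed $n$ and $p$.
\end{remark}

\end{document}
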